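# Exact error-dependent guarantees for randomized online bidding and linear search

Claude

*Autonomous unpublished manuscript*

**Abstract.** The consistency–robustness frontier of randomized online bidding is known for one exact prediction. We characterize all achievable guarantees, allowing the required ratio to depend arbitrarily on the true threshold. This gives the exact tradeoff between robustness, consistency and error tolerance, whose zero-tolerance case is the known frontier. With $k$ predictions and any fixed robustness above $e$, the optimal consistency is $e-\frac e2(2\pi/k)^{2/3}+O(k^{-3/4})$. The characterization also holds for search on a line. There it yields the exact Pareto frontier, which Lee et al. left open.

## 1. The problems and previous results

We treat online bidding ($d=1$) and linear search ($d=2$) together. A *target* is a pair $(\sigma,u)$ with side $\sigma\in\mathbb Z/d\mathbb Z$ and distance $u>0$. For $d=1$ we drop $\sigma$.

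A deterministic *strategy* is a positive sequence $(x_i)_{i\in\mathbb Z}$ with $x_{i+d}\ge x_i$, $\sum_{i\le0}x_i<\infty$ and $x_i\to\infty$ as $i\to\infty$. This is the bi-infinite model of [1,2]. Allowing repetitions is harmless, since they can be removed without increasing any cost.

Let $I_\sigma(u)$ be the least $i\equiv\sigma\pmod d$ with $x_i\ge u$. The *charge* of the target is
$$Q_\sigma(u)=d\sum_{i\le I_\sigma(u)+1-d}x_i ,$$
and its *cost* is $Q_\sigma(u)+(d-1)u$. The cost is the sum of the bids if $d=1$, and the distance walked if $d=2$.

The *ratio* of a randomized strategy at a target is its expected cost divided by $u$. The strategy is *$R$-robust* if all its ratios are at most $R$. Its *consistency* is its ratio at the predicted target.

Put $\rho_*=\min_{a>0}(d-1+e^a)/a$. The best possible robustness is $\rho_*+d-1$, which is $e$ for bidding [3] and about $4.591$ for the line [4]. Throughout, $\rho>\rho_*$, and $\alpha$ is the smaller root of $\rho\alpha=d-1+e^\alpha$. We write
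$$R=\rho+d-1,\qquad w=1/\alpha,\qquad p=e^\alpha/\rho=\alpha-(d-1)/\rho .$$
Since $\alpha$ is the smaller root, $p<1$.

**Bidding with one exact prediction.** The optimal consistency is
$$R-w\quad\text{if }R\ge 2/\ln2,\qquad\quad R/z\quad\text{otherwise, where } z>1,\ z-\ln z=2-\alpha. \tag{1}$$
Degryse, Zaakour, Dürr and Angelopoulos [1] proved the upper bound, and proved optimality for $R\ge2/\ln 2$. Independently, Lee, Lee, Lee, Shin and Yun [2] proved both bounds for all $R$.

**Linear search with one exact prediction.** Lee et al. [2] gave an algorithm improving on [5], and a lower bound that does not match it. They left the Pareto frontier open.

**Inexact and multiple predictions.** Error-dependent upper bounds are known for particular algorithms; see [6] and the references in [1]. Error tolerance and multiple predictions have been studied for deterministic contract scheduling [7,8]. The idea of prescribing the whole error-dependent guarantee is due to Elenter et al. [9]. We know of no previous tight result of these kinds for randomized bidding.

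## 2. New results

A *budget* is a tuple of functions $g_\sigma$ on $(0,\infty)$ with $0\le g_\sigma(u)\le\rho u$. It is *achievable* if some randomized strategy has $\mathbb E\,Q_\sigma(u)\le g_\sigma(u)$ for every target. It is *normalized* if $g_\sigma(u)=\rho u$ for $u>1$. Define
$$h_\sigma(y)=\sup\{u>0:g_\sigma(u)<y\},\qquad \sup\emptyset=0 .$$
This function is nondecreasing, and $h_\sigma(y)\ge y/\rho$. For a normalized budget, equality holds when $y\ge\rho$.

The *canonical solution* of a normalized budget starts from $F_\sigma(t)=we^{\alpha t}$ for $t\ge0$. It is continued to the left, as an absolutely continuous function, by
$$F_\sigma'(t)=B_\sigma(t):=h_\sigma(K_\sigma(t)),\qquad K_\sigma(t):=(d-1)F_\sigma(t)+F_{\sigma+1}(t+1). \tag{2}$$
Let $S=\sum_\sigma F_\sigma$. We stop at the first point $t_*<0$ where $S$ vanishes, and put $t_*=-\infty$ if there is none.

**Theorem 1 (all achievable guarantees).** Let $d\in\{1,2\}$. For a normalized budget $g$, the following are equivalent.

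- (a) $g$ is achievable.
- (b) $t_*=-\infty$.
- (c) $\displaystyle\int_{t_*}^0e^{-\alpha t}\sum_\sigma\big(B_\sigma(t)-K_\sigma(t)/\rho\big)\,dt\le dw(1-p)$.

When they hold, $g$ is achieved by $x_i=B_{i\bmod d}(i+\zeta)$, with $\zeta$ uniform on $[0,d)$.

An arbitrary budget $g$ is achievable if and only if, for every $b>0$, the budget equal to $g$ on $(0,b]$ and to $\rho u$ beyond $b$ is achievable. These budgets are normalized after rescaling.

The next theorem extends (1) to predictions that are only approximately correct. For $d=1$ and $1\le C\le R$, put $z=R/C$ and $\ell=w\max\{0,\ln(C/w)\}$. For $s\ge0$ define
$$Z(s)=\sum_{0\le j\le s}\frac{(j-s)^j}{j!\,C^j},\qquad P(s)=C\,Z(s+1)-\int_0^{\min(s,\ell)}Z(s-r)\big(e^{\alpha(\ell-r)}-1\big)\,dr,$$
and let
$$\Gamma=\begin{cases}C-R+w,&C\le w,\\ C\,(2-\alpha-z+\ln z),&C\ge w.\end{cases}$$

**Theorem 2 (robustness, consistency and tolerance).** Let $\kappa\ge1$, and let $T$ be the least $s\ge0$ with $P(s)=C/\kappa$. An $R$-robust bidding strategy with ratio at most $C$ throughout a given interval $[\hat u/\kappa,\hat u]$ exists if and only if
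$$\alpha(z-1)\int_0^Te^{\alpha s}P(s)\,ds\le\Gamma .$$

For $\kappa=1$ the condition is $\Gamma\ge0$, which is (1). For example, at $R=4$ the optimal $C$ is about $1.20$, $1.31$ and $1.82$ for $\kappa=1$, $1.1$ and $2$.

**Theorem 3 (area law).** Let $d=1$, and let $g(u)=u\,r(u)$ be a positive, nondecreasing, normalized budget. It is achievable if
$$\int_0^1\Big(\frac R{r(u)}-1\Big)\frac{du}u\le1-\alpha .$$
If $r(u)=R$ for $u<e^{-\alpha}$, this condition is also necessary.

Let $C_k(R)$ be the infimum of those $C$ such that, for every set $U$ of at most $k$ predictions, some $R$-robust bidding strategy has ratio at most $C$ on all of $U$.

**Theorem 4 ($k$ predictions).**

(i) Let $z_k>1$ solve $k(z-1-\ln z)=1-\alpha$. Then $C_k(R)\le R/z_k$, with equality if $z_k^k<e^\alpha$. For each $k$, this last condition holds when $R$ is close enough to $e$.

(ii) Let $\lambda_k=\frac12(2\pi/k)^{2/3}$. As $k\to\infty$, uniformly over $R\ge\exp(1+k^{-1/2})$,
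$$e(1-\lambda_k)-O(k^{-1})\ \le\ C_k(R)\ \le\ e(1-\lambda_k)+O(k^{-3/4}).$$
The lower bound holds even with no robustness requirement.

**Theorem 5 (Pareto frontier of linear search).** Let $d=2$, so that $R=1+(1+e^\alpha)/\alpha$. Let $\alpha_0\approx0.5877$ solve
$$(e^\alpha-1)^2+\frac{2\alpha e^{2\alpha}}{1+e^\alpha}=2 .$$
If $\alpha\le\alpha_0$ (that is, $R$ is at least about $5.764$), the optimal consistency of an $R$-robust strategy is
$$R\tanh(\alpha/2).$$
If $\alpha\ge\alpha_0$, it is $1+w-L+we^{\alpha(1-L)}$, where $L$ is the unique solution in $(0,2]$ of
$$w(e^\alpha-1)(e^{\alpha L}-1)+L(e^{\alpha L}-e^\alpha)=2(\rho-e^\alpha). \tag{3}$$

The new part of Theorem 5 is the lower bound. Its first branch is exactly the curve attained in [2]. Its second reproduces, for instance, their plotted point $(R,C)\approx(4.9927,1.9543)$.

## 3. From strategies to profiles

For a tuple $A=(A_\sigma)$ of functions integrable on left half-lines, put
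$$S_A(t)=\sum_\sigma\int_{-\infty}^tA_\sigma,\qquad \mathcal K_\sigma A(t)=S_A(t)+\int_t^{t+1}A_{\sigma+1}.$$
The operator $\mathcal K$ is linear and preserves order. A *profile* is such a tuple whose entries are positive, nondecreasing and unbounded.

Profiles come from [1,2], where the reduction for bidding is proved. Jensen's inequality gives a proof that also covers the line. A related counting argument, for finite uniform mixtures without predictions, appears in [10].

**Lemma 6.** For any budget $g$, the following are equivalent.

(i) $g$ is achievable.

(ii) There are nondecreasing functions $n_\sigma:(0,\infty)\to\mathbb R$ such that, for all $\sigma$ and $u$,
$$\int_0^\infty\Big[(d-1)\big(n_\sigma(u)-n_\sigma(v)\big)_++\big(n_\sigma(u)+1-n_{\sigma+1}(v)\big)_+\Big]dv\le g_\sigma(u). \tag{4}$$

(iii) Some profile $A$ satisfies $A_\sigma\ge h_\sigma(\mathcal K_\sigma A)$ everywhere, for all $\sigma$.

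*Proof.* (i)⇒(ii). Shift the indices of each realization by a multiple of $d$ so that $I_0(1)=0$. Suppose two targets have indices $I<I'$, and the first has distance $u$. Then the second is charged at least $(I'-I)u$, counting only steps on the side of the first. Hence
$$\mathbb E|I_\sigma(u)|\le\rho(u+1)/\min(u,1). \tag{5}$$

For $j\equiv\tau\pmod d$, counting the terms that are at least $v$ gives
$$d\sum_{i\equiv\tau,\ i<j}x_i=\int_0^\infty(j-I_\tau(v))_+\,dv .$$
So $Q_\sigma(u)$ equals the left side of (4) with $I$ in place of $n$. By Jensen's inequality, $n_\sigma=\mathbb E I_\sigma$ satisfies (4).

(ii)⇒(iii). Restricting the integral in (4) to $v\le2\rho u$ gives $n_{\sigma+1}(2\rho u)\ge n_\sigma(u)+\frac12$. Thus each $n_\sigma$ tends to $-\infty$ at $0$ and to $+\infty$ at $\infty$. Therefore
$$A_\sigma(t)=\sup\{v:n_\sigma(v)<t\}$$
is finite, positive, nondecreasing and unbounded.

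By Fubini's theorem, $\int_{-\infty}^tA_\sigma=\int_0^\infty(t-n_\sigma(v))_+dv$. So (4) says that $\mathcal K_\sigma A(n_\sigma(u))\le g_\sigma(u)$, and in particular $A$ is a profile. If $u>A_\sigma(t)$, then $n_\sigma(u)\ge t$, and hence $g_\sigma(u)\ge\mathcal K_\sigma A(t)$. This proves (iii).

(iii)⇒(i). Use $x_i=A_{i\bmod d}(i+\zeta)$, with $\zeta$ uniform on $[0,d)$. Fix a target, and let $n=\sup\{t:A_\sigma(t)<u\}$.

Almost surely, a step $i\equiv\sigma+1$ is charged exactly when $i+\zeta<n+1$. For $d=2$, a step $i\equiv\sigma$ is charged exactly when $i+\zeta<n$. So the expected charge is $\mathcal K_\sigma A(n)$.

For $t<n$ we have $h_\sigma(\mathcal K_\sigma A(t))\le A_\sigma(t)<u$, and hence $\mathcal K_\sigma A(t)\le g_\sigma(u)$. Now let $t\uparrow n$. ∎

## 4. Proof of Theorem 1

**The canonical solution is well defined.** On $t\ge0$, equation (2) holds with $B_\sigma=e^{\alpha t}$ and $K_\sigma=\rho e^{\alpha t}$. In general,
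$$K_\sigma(t)=S(t)+\int_t^{t+1}B_{\sigma+1}.$$
So wherever $S>0$, both $K_\sigma$ and $B_\sigma$ are positive.

Suppose the solution is known on $[m,\infty)$, with $S>0$ there. For $d=1$, extending it to $[m-1,m]$ is an integration. For $d=2$, we must solve the scalar equations
$$K_\sigma'=h_\sigma(K_\sigma)+B_{\sigma+1}(t+1)$$
backwards from $m$. The last term is known and positive.

For existence, mollify $h_\sigma$ and take a uniform limit of solutions by Arzelà–Ascoli. The limit is strictly increasing, so it meets the discontinuities of $h_\sigma$ at only countably many times. By dominated convergence it solves the equation. For uniqueness, the squared difference of two solutions is nondecreasing in $t$ and vanishes at $m$.

On $(t_*,\infty)$, each $K_\sigma$ is increasing, so each $B_\sigma$ is nondecreasing.

**A monotone quantity.** For a locally absolutely continuous function $Y$, define
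$$E_Y(t)=e^{-\alpha t}Y(t)-p\int_t^{t+1}e^{-\alpha r}Y(r)\,dr .$$
This is the usual pairing with an adjoint solution in the theory of linear delay equations. Differentiating gives
$$E_Y'(t)=e^{-\alpha t}\Big[Y'(t)-\frac{(d-1)Y(t)+Y(t+1)}\rho\Big]. \tag{6}$$
Write $E=E_S$. Since $\sum_\sigma K_\sigma(t)=(d-1)S(t)+S(t+1)$,
$$E'=e^{-\alpha t}\sum_\sigma(B_\sigma-K_\sigma/\rho)\ge0,\qquad E(0)=dw(1-p). \tag{7}$$
So (c) says exactly that $E\ge0$ on $(t_*,\infty)$.

**(c)⇒(b).** If $t_*$ is finite, then $S(t_*)=0$, and the definition of $E$ gives $E(t_*)<0$.

**(b)⇒(c).** Suppose $E(t_1)=-\gamma<0$. The positive function $f(t)=e^{-\alpha t}S(t)$ then satisfies
$$f(t)\le p\int_t^{t+1}f-\gamma\qquad(t\le t_1).$$
Its maximum over $[t,t_1+1]$ cannot be attained at a point $\le t_1$, so $f$ is bounded on $(-\infty,t_1]$. Its upper limit $a\ge0$ at $-\infty$ satisfies $a\le pa-\gamma$, which is impossible.

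**(b)⇒(a).** Since $S>0$ everywhere, $B$ is a profile and $S_B\le S$. Thus $\mathcal K_\sigma B\le K_\sigma$, and $B_\sigma\ge h_\sigma(\mathcal K_\sigma B)$. Lemma 6 gives the stated strategy.

**(a)⇒(b).** We use a sliding argument in the spirit of [11]. Let $A$ be a profile as in Lemma 6(iii), and suppose that $t_*$ is finite. Set $B=0$ on $(-\infty,t_*]$. Since $S(t_*)=0$, we have $\mathcal K_\sigma B=K_\sigma$ on $[t_*,\infty)$.

Consider the shifts $\tau$ such that
$$\mathcal K_\sigma A(t+\tau)\ge K_\sigma(t)\quad\text{for all }\sigma\text{ and all }t\in[t_*,0]. \tag{8}$$
The functions $\mathcal K_\sigma A$ are continuous, and tend to $0$ at $-\infty$ and to $\infty$ at $+\infty$. So there is a least such $\tau$. Translating $A$, we may assume that it is $0$.

Applying $h_\sigma$ to (8) gives $A_\sigma\ge B_\sigma$ on $(-\infty,0]$. Let $D_\sigma=(B_\sigma-A_\sigma)_+$. For $t>0$ we have $\rho B_\sigma=\mathcal K_\sigma B$ and $\rho A_\sigma\ge\mathcal K_\sigma A$. Hence $\rho D_\sigma\le\mathcal K_\sigma D$ everywhere.

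Summing over $\sigma$ and using (6) shows that $E_{S_D}$ is nonincreasing. It vanishes for $t\le-1$, so it is nonpositive. The function $e^{-\alpha t}S_D(t)$ is bounded, because $D_\sigma\le e^{\alpha t}$. Its supremum is therefore at most $p$ times itself, and so $S_D=0$.

Thus $A\ge B$ almost everywhere. It follows that
$$\mathcal K_\sigma A-K_\sigma\ge S_A(t_*)>0\quad\text{on }[t_*,0].$$
By uniform continuity, (8) holds for some $\tau<0$. This contradicts minimality.

**Arbitrary budgets.** Necessity is clear. Suppose all the truncated budgets are achievable. The functions $n_\sigma$ constructed in Lemma 6 are monotone and satisfy the bound (5), uniformly in $b$. By Helly's theorem, they converge pointwise along some sequence $b\to\infty$. By Fatou's lemma, the limit satisfies (4) for $g$. ∎

The following form of the criterion is convenient for calculations.

**Corollary 7.** Let $g$ be normalized. Suppose $F$ agrees with the canonical solution for $t\ge0$ and solves (2) on $[t_0,\infty)$, possibly past $t_*$. Suppose also that $h_\sigma(y)=y/\rho$ for all $\sigma$ and $0<y\le K_\sigma(t_0)$. Then $g$ is achievable if and only if $E(t_0)\ge0$.

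*Proof.* The function $E$ is nondecreasing on $[t_0,\infty)$. If $t_*\ge t_0$, then $g$ is not achievable and $E(t_0)\le E(t_*)<0$. Otherwise $E$ is constant on $(t_*,t_0]$, and (c) applies. ∎

## 5. The explicit frontiers

### Proof of Theorem 2

Scale so that $\hat u=1$. The budget is $Cu$ on $[1/\kappa,1]$ and $Ru$ elsewhere. Thus $h(y)=1$ on $(C,R]$, $h(y)=y/C$ on $(C/\kappa,C]$, and $h(y)=y/R$ for all other $y>0$.

Here $K(t)=S(t+1)$. So $K'(t)=B(t+1)$, and $K(t)=Re^{\alpha t}$ for $t\ge-1$. Define $L$ by $K(-L)=C$. Then $B=1$ and $S(t)=w+t$ on $(-L,0]$. We claim that
$$E(-L)=e^{\alpha(L-1)}\Gamma. \tag{9}$$

If $C\ge w$, then $L=w\ln z=1-\ell$. By (7),
$$E(-L)=w-1-\int_{-L}^0(e^{-\alpha t}-1)\,dt=w(2-\alpha-z+\ln z).$$
This is (9), because $e^{\alpha(L-1)}C=w$.

If $C\le w$, then $L=1+w-C\ge1$. The definition of $E$ gives
$$e^{-\alpha L}E(-L)=C-1-\alpha\int_0^1e^{-\alpha r}(C-1+r)\,dr=e^{-\alpha}(C-R+w),$$
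which is again (9).

Now consider $s\mapsto K(-L-s)$ for $s\ge0$, extended by the constant $C$ on $[-1,0]$. Until it reaches $C/\kappa$, it solves
$$P'(s)=-P(s-1)/C-\big(e^{\alpha(\ell-s)}-1\big)_+ .$$
We have $Z=1$ on $[0,1]$ and $Z'(s)=-Z(s-1)/C$ for $s>1$. Differentiation then shows that the solution is the function $P$ in the statement. While $P$ is positive, it decreases and satisfies $P'\le-P/C$. So $T$ exists.

By (7), (9) and the identity $e^\alpha(1/C-1/R)=\alpha(z-1)$,
$$E(-L-T)=e^{\alpha(L-1)}\Big[\Gamma-\alpha(z-1)\int_0^Te^{\alpha s}P(s)\,ds\Big].$$
Apply Corollary 7 with $t_0=-L-T$. ∎

### Proof of Theorem 5

Let the predicted target be $(0,1)$, and put $c=C-1\in[0,\rho]$. The budget is $c$ at this target and $\rho u$ at every other target. Thus $h_0(y)=1$ on $(c,\rho]$, and $h_\sigma(y)=y/\rho$ in all other cases with $y\ge0$.

For $t\le0$, set $F_0(t)=w+t$ and
$$F_1(t)=\begin{cases}we^{\alpha t},&-1\le t\le0,\\ \rho(1+e^{-\alpha})e^{(t+1)/\rho}-(w+t+1)-\rho,&t\le-1.\end{cases}$$
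These functions are continuous and satisfy $\rho F_1'=K_1$. Moreover,
$$K_0(-L)=\begin{cases}w-L+we^{\alpha(1-L)},&0\le L\le2,\\ \rho(1+e^{-\alpha})e^{(2-L)/\rho}-\rho-2,&L\ge2.\end{cases} \tag{10}$$
This decreases strictly from $\rho$ to negative values. Choose $L$ with $K_0(-L)=c$.

For $-L\le t\le-1$ we have $K_1-K_0=\int_t^{t+1}(1-F_1')\ge0$, so $K_1\ge0$. Hence $F$ solves (2) on $[-L,\infty)$. By Corollary 7, consistency $C$ is achievable exactly when $E(-L)\ge0$.

By (6),
$$E(-L)=2w(1-p)-\int_0^Le^{\alpha s}\big(1-K_0(-s)/\rho\big)\,ds .$$
This is strictly decreasing in $L$ and positive at $L=0$. It is negative when $c=0$, since every charge is positive. The optimal consistency therefore corresponds to its unique zero.

For $L\le2$, integration gives
$$\rho\alpha E(-L)=2(\rho-e^\alpha)-w(e^\alpha-1)(e^{\alpha L}-1)-L(e^{\alpha L}-e^\alpha).$$
At $L=2$ this equals $2\rho-\rho(e^\alpha-1)^2-2e^{2\alpha}$. The expression defining $\alpha_0$ is increasing in $\alpha$, so this value is nonpositive exactly when $\alpha\ge\alpha_0$. In that case the zero is given by (3), and (10) gives the consistency.

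If $\alpha\le\alpha_0$, the zero has $L\ge2$. For $t\le-1$ we have $S(t)=\rho(1+e^{-\alpha})e^{(t+1)/\rho}-R$. Substitute this into the definition of $E$, using $p=\alpha-1/\rho$ and (10):
$$e^{-\alpha L}E(-L)=e^{-\alpha}(C+R)-\frac{2R}{1+e^\alpha}.$$
This vanishes exactly when $C=R\tanh(\alpha/2)$. ∎

## 6. The area law

From now on $d=1$. So $\rho=R$, $p=\alpha$ and $K(t)=S(t+1)$.

**Lemma 8.** The function $f(t)=e^{-\alpha t}S(t)$ is nondecreasing on $(t_*,\infty)$.

*Proof.* The inequality $S'\ge K/R$ gives $f'(t)\ge\alpha(f(t+1)-f(t))$. Suppose $f$ is nondecreasing on $[m,\infty)$, as it is for $m=0$. On the preceding unit interval, $f'\ge\alpha(f(m)-f)$. So $e^{\alpha t}(f(t)-f(m))$ is nondecreasing there, and it vanishes at $m$. Hence $f\le f(m)$ on that interval, and then $f'\ge0$. Induction finishes the proof. ∎

**Proof of Theorem 3.** Let $J$ be the integral in Theorem 1(c). The criterion is $\alpha J\le1-\alpha$. Lemma 8 gives $e^{-\alpha t}\le R/K(t)$ and $K'\ge\alpha K$. Substituting $y=K(t)$ gives
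$$\alpha J\le\int_0^R\frac{R\,(h(y)-y/R)}{y^2}\,dy=\int_0^1\Big(\frac R{g(u)}-\frac1u\Big)du. \tag{11}$$
The equality is Fubini's theorem, since $h(y)-y/R$ is the measure of $\{u:g(u)<y\le Ru\}$. This proves sufficiency.

Now suppose that $g(u)=Ru$ for $u<e^{-\alpha}$. Then $h(y)=y/R$ for $0<y<w$. Also $t_*<-1$, because $S(0)=w>1$ and $S'\le1$ for $t<0$. Only $t\in[-1,0]$ contributes to $J$, and there $K=Re^{\alpha t}$. So (11) is an equality. ∎

**Proof of Theorem 4(i).** Scale so that $\max U=1$, and let $C=R/z$. Cost is nondecreasing in the threshold, so the requirements are equivalent to the budget
$$g(u)=\min\big(Ru,\ \min\{Cv:v\in U,\ v\ge u\}\big).$$
Its area, the integral in Theorem 3, is at most
$$\sum_{v\in U}\int_{v/z}^v\Big(\frac zv-\frac1u\Big)du\le k(z-1-\ln z).$$
Taking $z=z_k$ proves the upper bound.

If $z_k^k<e^\alpha$, take any $z>z_k$ with $z^k\le e^\alpha$, and let $U=\{1,z^{-1},\dots,z^{1-k}\}$. The area is then exactly $k(z-1-\ln z)>1-\alpha$, and the necessity part of Theorem 3 applies. Let $z\downarrow z_k$. ∎

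## 7. Many predictions: proof of Theorem 4(ii)

All implied constants in this section are absolute.

### 7.1 Upper bound

Near $R=e$, failure of a budget can be detected by a quadratic form.

**Lemma 9.** Let $R=e^{1+\eta}$, with $\eta>0$ sufficiently small. Let $g$ be a normalized budget such that
$$V(\xi):=1+\ln h(e^\xi)-\xi$$
satisfies $|V|\le\eta$. If $g$ is not achievable, there is a positive $\psi\in H^1(\mathbb R)$ with $\|\psi\|_2=1$ and
$$\int\big(\tfrac12\psi'^2-V\psi^2\big)\le O(\eta^{3/2}).$$

*Proof.* By Theorem 1, $t_*$ is finite. On $(t_*,\infty)$ define
$$y=\frac BS-1,\qquad \xi(t)=\ln S(t+1),\qquad m(t)=\int_t^{t+1}y,\qquad q(t)=2\int_0^1(1-r)\,y(t+r)\,dr .$$
Since $(\ln S)'=1+y$, we also have $q(t)=2\int_0^1\ln\frac{S(t+r)}{S(t)}\,dr-1$. Equation (2) and differentiation give
$$\ln(1+y)=V(\xi)+m,\qquad q'=2(m-y). \tag{12}$$

We have $\eta=\alpha-1-\ln\alpha\ge(1-\alpha)^2/2$. So Lemma 8 gives $y\ge\alpha-1\ge-\sqrt{2\eta}$. Also $q=\alpha-1<0$ for $t\ge0$, while $q\to\infty$ as $t\downarrow t_*$ by Fatou's lemma. Let $t_1$ be the largest $t$ with $q(t)=2\sqrt\eta$.

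We work on $[t_1,\infty)$, where $|q|\le2\sqrt\eta$. Since $y+\sqrt{2\eta}\ge0$,
$$\int_t^{t+1/2}\big(y+\sqrt{2\eta}\big)\le q(t)+\sqrt{2\eta}.$$
Hence $m=O(\sqrt\eta)$. By (12), it follows that $y=O(\sqrt\eta)$, $y-m=O(\eta)$ and $q'=O(\eta)$. Therefore
$$\begin{aligned}y(t)-q(t)&=\int_0^1(2r-1)\,y(t+r)\,dr+O(\eta)\\&=\int_0^1(2r-1)\,(y-q)(t+r)\,dr+O(\eta).\end{aligned}$$
As $\int_0^1|2r-1|\,dr=\frac12$, taking suprema gives $y-q=O(\eta)$. Then (12) yields
$$q'=-2V(\xi)-2\big(y-\ln(1+y)\big)=-2V(\xi)-q^2+O(\eta^{3/2}).$$

Since $\xi'=1+O(\sqrt\eta)$, we may regard $q$ as a Lipschitz function of $\xi\ge\xi(t_1)$. It satisfies
$$dq/d\xi+q^2+2V\ge-O(\eta^{3/2}).$$
Extend $q$ to the left by the constant $2\sqrt\eta$. The inequality persists, because $q^2+2V\ge2\eta$ there.

The function $\psi=\exp\int q\,d\xi$ decays exponentially at both ends, and satisfies $\psi''+2V\psi\ge-O(\eta^{3/2})\psi$. Normalize it, multiply by $\psi$, and integrate by parts. ∎

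We use the sharp one-dimensional Nash inequality [12]: for $\varphi\in H^1(\mathbb R)\cap L^1(\mathbb R)$,
$$\|\varphi\|_2^6\le\frac{27}{16\pi^2}\,\|\varphi'\|_2^2\,\|\varphi\|_1^4 .$$
Together with the AM–GM inequality, it gives
$$\tfrac12\|\varphi'\|_2^2+\frac{\|\varphi\|_1^2}{2k}\ \ge\ \frac32\Big(\frac{\|\varphi'\|_2^2\|\varphi\|_1^4}{4k^2}\Big)^{1/3}\ \ge\ \lambda_k\|\varphi\|_2^2. \tag{13}$$

**Lemma 10.** Mark at most $k$ points of $\mathbb R$. Let $\delta(\xi)$ be the distance from $\xi$ to the nearest marked point strictly to its left, or $\infty$ if there is none. Put $\eta=k^{-1/2}$ and $W=\min(\eta,\delta)$. Every nonnegative $\psi\in H^1$ with $\|\psi\|_2=1$ satisfies
$$\int\big(\tfrac12\psi'^2+W\psi^2\big)\ge\lambda_k-O(k^{-5/6}).$$

*Proof.* We may assume that $\|\psi'\|_2^2\le2\lambda_k$. On each interval $[j,j+1)$, let $\bar W$ be the mean of $W$, and let $n$ be the number of marked points. Then $\int n\le k$, and
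$$\Big|\int(W-\bar W)\psi^2\Big|\le\eta\int|(\psi^2)'|\le2\eta\|\psi'\|_2=O(k^{-5/6}).$$

Let $N=\lceil1/\eta\rceil$. Cut each unit interval into $N$ equal parts, and also cut it at its marked points. This makes at most $n+N$ pieces, and on a piece of length $a$ we have $\int W\ge a^2/2$. Hence $\bar W\ge1/(2(n+N))$.

By continuity, there is $\mu>0$ such that $\varphi=(\psi-\mu N)_+$ has $\|\varphi\|_1=\mu k$. Put $\chi=\psi-\varphi$ and $\nu=\chi/N$. Then $0\le\nu\le\mu$, and $\nu=\mu$ wherever $\varphi>0$. So, pointwise,
$$\frac{\psi^2}{2(n+N)}\ge\nu\psi-\frac{\nu^2(n+N)}2\ge\mu\varphi-\frac{\mu^2n}2+\frac{\chi^2}{2N}.$$
Integrating gives $\int\bar W\psi^2\ge\|\varphi\|_1^2/(2k)+\|\chi\|_2^2/(2N)$.

Now use $|\varphi'|\le|\psi'|$ and (13), followed by Cauchy–Schwarz and $\|\varphi\|_2+\|\chi\|_2\ge1$:
$$\int\big(\tfrac12\psi'^2+\bar W\psi^2\big)\ge\lambda_k\|\varphi\|_2^2+\frac{\|\chi\|_2^2}{2N}\ge\frac1{\lambda_k^{-1}+2N}=\lambda_k-O(k^{-5/6}).$$
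This proves the lemma. ∎

To prove the upper bound, it suffices to take $R=e^{1+\eta}$ with $\eta=k^{-1/2}$. Let $C=e^{1-\lambda}$, where $\lambda=\lambda_k-Mk^{-3/4}$ and $M$ is a large constant. For large $k$ we have $0<\lambda\le\eta$.

Scale $U$ so that $\max U=1$, and take the budget $Cu$ on $U$ and $Ru$ elsewhere. Mark the points $\ln(Cv)$ for $v\in U$. Then $V=\max(-\eta,\lambda-\delta)$, so $|V|\le\eta$ and $V\le\lambda-W$.

If this budget were not achievable, Lemmas 9 and 10 would give $\lambda_k-\lambda\le O(k^{-3/4})$. This is false when $M$ is large enough. Hence
$$C_k(R)\le e^{1-\lambda}=e(1-\lambda_k)+O(k^{-3/4}).$$

### 7.2 Lower bound

We put weights on $k$ thresholds and bound the weighted cost of every deterministic strategy, as in Yao's principle.

Let $\varepsilon=(\pi/(4k))^{1/3}$, so that $\lambda_k=2\varepsilon^2$, and let $\Lambda=\pi/\varepsilon$. Write $s=\sin\varepsilon\xi$, $c=\cos\varepsilon\xi$ and $\Pi=s^4$. On $[0,\Lambda]$ define
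$$\omega=\Pi+\tfrac12\Pi'+\tfrac16\Pi''+2\varepsilon^2s^2c^2+M\varepsilon^3 .$$

**Step 1: an inequality for one bid.** We show that, for a large enough constant $M$,
$$e^{1-\Delta}\int_\xi^{\xi+\Delta}\Pi\le\omega(\xi)\qquad(0\le\xi\le\Lambda,\ \Delta\ge0). \tag{14}$$
Define $\theta$, with the sign of $\Delta-1$, by $\Delta e^{1-\Delta}=1-\theta^2/2$. Uniformly for $\Delta\ge0$,
$$\Delta^2e^{1-\Delta}=1+\theta+O(\theta^2),\qquad \Delta^3e^{1-\Delta}=1+O(|\theta|).$$
Near $\Delta=1$ these follow by Taylor expansion. Elsewhere all terms are bounded and $|\theta|$ is bounded away from $0$.

Expand $\Pi$ to second order at $\xi$, using $\Pi'=4\varepsilon s^3c$, $\Pi''=O(\varepsilon^2s^2)$ and $\Pi'''=O(\varepsilon^3)$. The left side of (14) exceeds $\Pi+\frac12\Pi'+\frac16\Pi''$ by at most
$$-\big(\tfrac12s^4-O(\varepsilon s^3)\big)\theta^2+\big(2\varepsilon s^3|c|+O(\varepsilon^2s^2)\big)|\theta|+O(\varepsilon^3).$$
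If $s/\varepsilon$ exceeds a large constant, maximizing over $\theta$ bounds this by $2\varepsilon^2s^2c^2+O(\varepsilon^3)$. Otherwise the whole expression is $O(\varepsilon^3)$. This proves (14).

**Step 2: the weights.** Both $\omega$ and $\omega-\omega'$ are at least
$$s^4+M\varepsilon^3-O(\varepsilon s^3+\varepsilon^2s^2+\varepsilon^3s)\ge M\varepsilon^3-O(\varepsilon^4),$$
by Young's inequality. So for large $k$, the function $e^{-\xi}\omega(\xi)$ is positive and decreasing.

Since $\int_0^\Lambda s^2=2\varepsilon^2k$, we can choose $0=\xi_0<\dots<\xi_k=\Lambda$ with $\int_{\xi_j}^{\xi_{j+1}}s^2=2\varepsilon^2$. Put
$$u_j=e^{\xi_j},\qquad G_j=e^{-\xi_j}\omega(\xi_j)\ \ (j<k),\qquad G_k=0 .$$
Let $U=\{u_1,\dots,u_k\}$, and give $u_j$ the weight $G_{j-1}-G_j>0$.

**Step 3: the weighted cost.** Take any deterministic strategy. Delete its bids below $u_1$, round the others down to $U$, and remove repetitions. This increases no cost on $U$.

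Let the remaining bids have indices $j_1<\dots<j_n=k$, and put $j_0=0$. The bid $u_{j_{i+1}}$ is paid by thresholds of total weight $G_{j_i}$. By (14), the weighted cost is at least
$$\sum_{i<n}e^{\xi_{j_{i+1}}-\xi_{j_i}}\,\omega(\xi_{j_i})\ge e\int_0^\Lambda\Pi=\frac{3e\Lambda}8. \tag{15}$$
By linearity, this bound also holds for randomized strategies.

**Step 4: the weighted sum of the thresholds.** With $\delta_j=\xi_{j+1}-\xi_j$, summation by parts gives
$$\sum_{j=1}^k(G_{j-1}-G_j)u_j=\omega(0)+\sum_{j<k}\omega(\xi_j)(e^{\delta_j}-1). \tag{16}$$
On any subinterval of $[0,\Lambda]$ of length $\delta$, we have $\int s^2=\Omega(\varepsilon^2\delta^3)$. So $\delta_j=O(1)$, and at every $\xi\in[\xi_j,\xi_{j+1}]$,
$$2\varepsilon^2=\delta_j\big(s^2+O(\varepsilon s+\varepsilon^2)\big).$$
This implies $\delta_js^2=O(\varepsilon^2)$, and then $\delta_js^4=2\varepsilon^2s^2+O(\varepsilon^3)$.

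Both $\omega-s^4$ and $\omega'$ are $O(\varepsilon s^2+\varepsilon^3)$. Consequently
$$\omega(\xi_j)=\omega(\xi)+O(\varepsilon^3),\qquad \delta_j\omega(\xi)=2\varepsilon^2s^2+O(\varepsilon^3),\qquad \delta_j^2\omega(\xi)=O(\varepsilon^3).$$
Combining these estimates gives
$$\omega(\xi_j)\frac{e^{\delta_j}-1}{\delta_j}=\omega(\xi)+\varepsilon^2s^2+O(\varepsilon^3).$$
Integrate this over each gap and sum. The terms $\Pi'$ and $\Pi''$ integrate to zero, and $\omega(0)=O(\varepsilon^3)$. So (16) equals
$$\Lambda\Big(\frac38+\frac{\varepsilon^2}4+\frac{\varepsilon^2}2+O(\varepsilon^3)\Big)=\frac{3\Lambda}8\big(1+\lambda_k+O(1/k)\big).$$

Comparing with (15), every randomized strategy has ratio at least $e(1-\lambda_k)-O(1/k)$ at some point of $U$. This completes the proof of Theorem 4. ∎
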